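# A sharp central limit theorem for circular β-ensembles, uniformly in the temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardy and Lambert proved a central limit theorem for smooth linear statistics of the circular log-gas at inverse temperature $2\beta/N$, with $\beta$ fixed. We prove a $W_2$ bound that needs no smoothness of the test function and is uniform over $0<\beta\le N$, that is, from independent particles to the unitary ensemble. For fixed $\beta$ it gives the optimal rate $N^{-1/2}$ for every bounded measurable potential and every test function in $L^4$. For the potentials of Hardy and Lambert it gives the rate $N^{-1/2}$ for test functions in $H^1$, with a constant independent of $\beta$.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Integrals, densities, convolutions and the norms $\|\cdot\|_p$ refer to the Haar probability measure $dx$. Write $|u|_s^2=\sum_{k\ne0}|k|^{2s}|\hat u_k|^2$, let $|\partial|$ be the Fourier multiplier $|k|$, and put
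$$g(x)=-\log|1-e^{ix}|^2=\sum_{k\neq0}|k|^{-1}e^{ikx}.$$
For $\beta>0$ and bounded measurable $V$, consider
$$d\mathbb P\propto\prod_{i<j}|e^{ix_i}-e^{ix_j}|^{2\theta}\prod_{i=1}^Ne^{-V(x_i)}dx_i,\qquad \theta=\beta/N .$$
Dyson's index is $2\theta$. By [HL, Proposition 2.1], the equilibrium density $\mu$ has bounded logarithm and satisfies
$$\log\mu+V+\beta g*\mu=\text{const}.\tag{1.1}$$
Set $\xi=\sum_i\delta_{x_i}-N\mu$ and $S(\psi)=\xi(\psi)-\mathbb E\xi(\psi)$. For real $\psi\in L^2$ define
$$\sigma(\psi)^2=\min_u\Big\{\int(\psi-u)^2\mu+\beta^{-1}|u|_{1/2}^2\Big\}.\tag{1.2}$$
If $u$ is the minimizer, then $T\psi:=\psi-u$ is the unique $f\in L^2$ with
$$\int f\mu=0,\qquad f+\beta g*(f\mu)=\psi+\text{const}.\tag{1.3}$$
The associated bilinear form is $\sigma(\phi,\psi)=\int\phi\,(T\psi)\,\mu$. This is the variance of [HL], because their operator is $\mathscr L\phi=f+\beta g*(f\mu)$ with $f=-(\mu\phi')'/\mu$.

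### Previous results

For fixed $\beta$, $V\in C^{3,1}$ and $\psi\in C^{2\gamma+1}$ with an integer $\gamma\ge2$, Hardy and Lambert [HL] proved
$$W_2\big(N^{-1/2}\xi(\psi),\mathcal N(0,\sigma(\psi)^2)\big)\le C(\beta,V,\psi)\sqrt{\log N}\;N^{-\frac{\gamma-1}{2(\gamma+1)}} .$$
For $\psi\in C^\infty$ they state the rate $\sqrt{\log N/N}$ and expect it to be optimal, perhaps up to the logarithm. The closest other results I know are the following.

* **Fixed $\beta$.** Dworaczek Guera and Memin [DM] prove a CLT on the line for a class containing bounded $C^2$ functions. Mazzuca and Memin [MM] treat polynomial potentials and test functions, with a Berry–Esseen bound for related integrable systems. Delgadino, Gvalani and Rosenzweig [DGR] and Wang and Zhao [WZ] prove partition function bounds uniform in $N$, which give access to qualitative CLTs. For the associated diffusions, [WZ] obtain the rate $N^{-1/2}$ for smooth statistics in a metric defined by $C_b^2$ functions.
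* **Growing $\beta$.** Dworaczek Guera, Lambert and Peilen [DLP] work on the line with analytic one-cut potentials and $\beta\gg N^\kappa$. They prove Wasserstein CLTs for smooth global statistics, and for $C^3$ or $C^5$ mesoscopic statistics when also $\beta\ll N/(\log N)^{1+\kappa}$.
* **Fixed Dyson index.** Rates for smooth statistics are in [We, LLW, AHMP]. For $V=0$, Feng, Tian and Wei [FTW] prove a Berry–Esseen theorem for arcs. For $V=0$ and index at most $2$, Gorbunov [Go] proves the CLT on $H^{1/2}$, with a rate on $H^1$.

### New results

Put
$$M=1+\beta,\qquad \chi=M\mathbf 1_{[-\pi/M,\pi/M]},\qquad \omega_p(\psi)^p=\iint|\psi(x)-\psi(y)|^p\chi(x-y)\,dx\,dy .$$
Thus $\omega_p$ is the $L^p$ modulus of continuity at the screening length $1/M$. We estimate the *unnormalized* distance
$$\mathcal W(\psi)=W_2\big(S(\psi),\mathcal N(0,N\sigma(\psi)^2)\big)$$
under either of two hypotheses:

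* **(H1)** $\|\log\mu\|_\infty\le\Lambda$ and $\beta\le\Lambda$;
* **(H2)** $\|\log\mu\|_{C^3}\le\Lambda$.

**Theorem 1.** Let $N\ge4$ and $0<\beta\le N$, and assume (H1) or (H2). There is $C$, depending only on $\Lambda$, such that for every nonconstant $\psi\in L^4$,
$$\boxed{\ \mathcal W(\psi)\le C\Big(\sqrt{1+\beta}\;\omega_2(\psi)+\frac{\omega_4(\psi)^2}{\omega_2(\psi)}\Big).\ }\tag{1.4}$$
Under (H1), moreover, $|\mathbb E\xi(\psi)|\le C\|\psi\|_2$. Under (H2), moreover, $|\mathbb E\xi(\psi)|\le C|\psi|_{3/2}$ and $\mathcal W(\psi)\le C|\psi|_3/M$.

**Corollary 2 (fixed $\beta$).** Fix $\beta>0$, a bounded measurable $V$ and a nonconstant $\psi$. Let $d_N=W_2(N^{-1/2}\xi(\psi),\mathcal N(0,\sigma(\psi)^2))$.

1. If $\psi\in L^4$, then $d_N=O(N^{-1/2})$.
2. If $\psi\in L^p$ with $2\le p<4$, then $d_N=o(N^{-(p-2)/4})$. In particular the CLT holds on all of $L^2$.
3. If $\psi$ is bounded and $\int(T\psi)^3\mu\ne0$, then $\liminf\sqrt N\,d_N>0$.

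Part 3 applies, for example, to $V=0$ and $\psi=\cos x+\cos2x$. So the optimal rate in the theorem of [HL] is exactly $N^{-1/2}$.

**Corollary 3 (all temperatures).** Let $V=V_0-\beta g*\mu_\infty$, where $V_0\in H^4$ and $\mu_\infty\in H^4$ is a positive probability density. The choice $\mu_\infty=1$ covers every potential allowed in [HL]. Let $N\ge4$ and $0<\beta\le N$. For nonconstant $\psi$, put $\Sigma=\sqrt N\sigma(\psi)$. Then, with $C$ depending only on $V_0$ and $\mu_\infty$,
$$W_2\Big(\frac{S(\psi)}{\Sigma},\mathcal N(0,1)\Big)\le C\min\Big\{\frac{|\psi|_1}{|\psi|_0\sqrt N},\ \ \frac{|\psi|_3}{|\psi|_0\sqrt{NM}},\ \ \frac{\mathrm{TV}(\psi)}{\Sigma},\ \ \sqrt{\frac MN}+\frac{\|\psi\|_\infty}{\Sigma}\Big\},$$
where $\mathrm{TV}$ is the total variation.

Here $\beta$ and $\psi$ may depend on $N$. By the last bound, whenever $\beta=o(N)$, *every* uniformly bounded sequence of measurable test functions with $\Sigma\to\infty$ satisfies the CLT, at any scale. The third bound is sharp for arcs with $\Sigma\ge1$ at every temperature, since the number of particles in an arc is an integer.

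The restriction $\beta\le N$ cannot simply be dropped. At Dyson index $4$ the variance of $\sum_i\cos Nx_i$ is of order $N\log N$ (see [JM]), whereas (1.4) would force it to be $O(N)$.

To my knowledge, (1.4), the rates in Corollary 2 and the uniformity in Corollary 3 are new. The results concern the circle, and do not contain those of [DM, DLP] on the line.

### Method

We use Stein's method along an interpolation, as in [LLW, Bo]. Frequencies above $M$ are removed by a reversible jump dynamics, so the test function is never differentiated. The error terms are controlled by an Efron–Stein inequality valid for Dyson index at most $2$. Frequencies below $M$ are then removed by the Langevin integration by parts of [LLW, HL].

In Sections 2–6 the hypotheses of Theorem 1 are in force. The constants $c,C$, and those implicit in $\asymp$, depend only on $\Lambda$. We write $\|X\|=(\mathbb EX^2)^{1/2}$ and $\varepsilon=M/N$, so that $\theta\le\varepsilon\le2$. Comparing $\mu$ with $1$ in (1.2) gives
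$$\sigma(\psi)^2\asymp\sum_{k}\frac{|k|}{|k|+\beta}|\hat\psi_k|^2\asymp\sum_k\min\Big(1,\frac{|k|}M\Big)|\hat\psi_k|^2.\tag{1.5}$$

## 2. A priori estimates

By (1.1), the conditional density of $x_i$ given the other particles is $\varrho_{h_i}$, where
$$\varrho_h=\frac{\mu e^{-h}}{\int\mu e^{-h}},\qquad h_i=\theta\sum_{j\ne i}g(\cdot-x_j)-\beta g*\mu.\tag{2.1}$$
For a list $\mathbf z$ of $k\le3$ points, let $\mathbb P^{\mathbf z}$ be the law of the $n=N-k$ free particles when the others are pinned at $\mathbf z$. It has the same form as $\mathbb P$, with a different one-body weight that is bounded and a.e. positive. Let $\rho^{\mathbf z}$ be its one-particle probability density, let $\rho=\rho^\emptyset$, and put $\xi^{\mathbf z}=\sum_{\rm free}\delta_{x_i}-N\mu$.

The first lemma uses the Bochner method of [BCDP, KKO]. The same signature condition underlies [ALOV].

**Lemma 2.1 (Efron–Stein inequality).** Let $F\in L^2(\mathbb P^{\mathbf z})$ be symmetric, and let $F_i$ not depend on $x_i$. Then $\operatorname{Var}^{\mathbf z}F\le\sum_i\mathbb E^{\mathbf z}(F-F_i)^2$.

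*Proof.* Drop the superscript. Let $E_i$ be conditional expectation given all coordinates but $x_i$, and let $\mathcal L=\sum_i(1-E_i)$. Then
$$\mathbb E(\mathcal LF)^2=\mathbb E[F\mathcal LF]+\sum_{i\ne j}\mathbb E[(F-E_iF)(F-E_jF)].$$
Fix $i\neq j$ and condition on the remaining coordinates. The pair $(x,y)=(x_i,x_j)$ then has a density of the form $w(x)w(y)|e^{ix}-e^{iy}|^{2\theta}$. Subtract the conditional mean from $F$, and put $u(x)=\mathbb E[F\mid x]$. By symmetry, the cross term equals
$$\mathbb E(F-u(x)-u(y))^2-\mathbb E[u(x)u(y)].$$
Choose $a\in\mathbb R$ with $\int(u-a)w=0$. Since $\theta\le1$, the kernel $|e^{ix}-e^{iy}|^{2\theta}$ is conditionally negative definite (Schoenberg). Therefore
$$0\ge\mathbb E[(u(x)-a)(u(y)-a)]=\mathbb E[u(x)u(y)]+a^2 .$$
So the cross terms are nonnegative, and $\mathcal L^2\ge\mathcal L$ on symmetric functions. There, the spectrum of $\mathcal L$ lies in $\{0\}\cup[1,\infty)$. Its kernel consists of the constants, because the density is a.e. positive. Hence $\operatorname{Var}F\le\sum_i\mathbb E(F-E_iF)^2\le\sum_i\mathbb E(F-F_i)^2$. ∎

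The next proof is a form of isotropic averaging; compare [Th].

**Lemma 2.2.** For $k\le3$ we have $\rho^{\mathbf z}\le C$.

*Proof.* Let $\mathsf p$ be the Poisson kernel at radius $e^{-1/M}$. Direct computation gives
$$g-\mathsf p*g=\gamma-\frac1M,\qquad \gamma(x)=\log\Big(1+\frac{4\sinh^2(1/(2M))}{|1-e^{ix}|^2}\Big).$$
So $\gamma\ge0$, $\int\gamma=1/M$, and $\gamma(x)\ge c$ for $|x|\le2\pi/M$. It follows that $h_1-\mathsf p*h_1\ge\theta\sum_{j\ne1}\gamma(\cdot-x_j)-C$. Jensen's inequality gives $e^{-\mathsf p*h_1}\le\mathsf p*e^{-h_1}$, and thus
$$\varrho_{h_1}(x)\exp\Big(\theta\sum_{j\ne1}\gamma(x-x_j)\Big)\le C\,\mathsf p*\varrho_{h_1}(x).\tag{2.2}$$
Let $\Theta=\max\chi*\rho^{\mathbf z}$. Since $\mathsf p\le C\,\mathsf p*\chi$, the expectation of the right side is at most $C\Theta$. In particular $\rho^{\mathbf z}\le C\Theta$.

Choose an arc $I$ of measure $1/M$ whose number $n_I$ of free particles has mean $n\Theta/M$. Integrating (2.2) over $I$ gives
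$$\mathbb E^{\mathbf z}\big[n_Ie^{c\theta(n_I-1)}\big]\le Cn\Theta/M .$$
By Jensen's inequality, $\theta n\Theta/M\le C$. Since $n\ge N/4$, we get $\Theta\le CM/\beta$. Also $\Theta\le M$ trivially. Together these give $\Theta\le C$. ∎

**Lemma 2.3.** For $k\le2$ we have $\|\rho^{\mathbf z}-\rho\|_2\le CN^{-1/2}$.

*Proof.* Let $k\le1$ and put $J(x,y)=n-(n-1)\rho^{\mathbf z,x}(y)/\rho^{\mathbf z}(y)$. The one-body weight cancels in this ratio, so $J$ is a continuous symmetric kernel, with $J(x,x)=n$. In $L^2(\rho^{\mathbf z})$,
$$\operatorname{Var}^{\mathbf z}\sum_iu(x_i)=n\langle u,(1-J)u\rangle .$$
By Lemma 2.1 the left side lies between $0$ and $n\langle u,u\rangle$. So $0\le J\le1$ as an operator. The continuous kernel of $J-J^2$ is then positive semidefinite, hence nonnegative on the diagonal:
$$\int J(x,y)^2\rho^{\mathbf z}(y)\,dy\le n.$$
Since $\int J(x,y)\rho^{\mathbf z}(y)\,dy=1$, this says $\int(\rho^{\mathbf z,x}/\rho^{\mathbf z}-1)^2\rho^{\mathbf z}\le1/(n-1)$. Conclude with Lemma 2.2 and the triangle inequality. ∎

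**Lemma 2.4.** Under (H1), $\|\rho-\mu\|_2\le C/N$.

*Proof.* The field $h_1$ and its bounded mean $m=\beta g*(\rho-\mu)-\theta g*\rho$ lie in the convex set $\{h\in L^2:h\ge-C,\ \int h=0\}$. On this set $\varrho_h\le C$, and the second derivative of $h\mapsto\varrho_h(x)$ in a direction $u$ is bounded by $C(u(x)^2+\|u\|_2^2)$. Lemmas 2.1 and 2.2 give $\sup_x\operatorname{Var}h_1(x)\le C/N$. By Taylor's formula, $\rho=\mathbb E\varrho_{h_1}=\varrho_m+O(1/N)$ uniformly. Hence
$$\log(\varrho_m/\mu)+\beta g*(\varrho_m-\mu)=\text{const}+O(1/N).$$
Integrate against $\varrho_m-\mu$ and use $\hat g\ge0$. This gives $c\|\varrho_m-\mu\|_2^2\le C\|\varrho_m-\mu\|_1/N$. ∎

For $v\in H^2$ let $K_v(x,y)=(v(x)-v(y))g'(x-y)$, extended continuously by $K_v(x,x)=-2v'(x)$. For a kernel $K$, write $K(\xi,\xi)=\iint K\,d\xi\,d\xi$.

**Lemma 2.5.** Under (H2):

* (a) $\|\rho-\mu\|_2\le CN^{-1/2}$;
* (b) $\|\xi(u)\|\le C\sqrt{N/M}\,|u|_{1/2}$;
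* (c) $\|\theta K_v(\xi,\xi)\|\le C\|v\|_{H^{3/2}}$.

*Proof.* **Step 1: $V=0$.** Denote this case by the subscript $0$, and let $p_k=\sum_je^{ikx_j}$. Let $\zeta_k$ be independent standard complex Gaussians. For every complex polynomial $F$,
$$\mathbb E_0|F(p_1,p_2,\dots)|^2\le\mathbb E\big|F(\sqrt{1/\theta}\,\zeta_1,\sqrt{2/\theta}\,\zeta_2,\dots)\big|^2.\tag{2.3}$$
This is a known consequence of [Ma, VI.10]; see [JM, Go]. The Jack polynomials with parameter $\alpha=1/\theta\ge1$ are orthogonal for both sides. For a partition $\lambda$ with at most $N$ rows, the ratio of the two squared norms is
$$\prod_{(i,j)\in\lambda}\frac{N+(j-1)\alpha-(i-1)}{N+j\alpha-i}\le1,$$
and for other partitions it is $0$.

Applying (2.3) to $\exp\sum_{k>0}\hat u_kp_k$, by approximation, gives for real $u$
$$\mathbb E_0e^{\xi_0(u)}\le\exp\big(|u|_{1/2}^2/(2\theta)\big).\tag{2.4}$$
Since $g'(x)=-\cot(x/2)$, a geometric sum gives $K_v(\xi_0,\xi_0)=4\operatorname{Im}F$, where $F=\sum_{k,l\ge1}\hat v_{k+l}p_kp_l$. The Gaussian version of $F$ has second moment $2\theta^{-2}\sum_{k,l\geq 1} kl|\hat v_{k+l}|^2\le C\theta^{-2}|v|_{3/2}^2$. Apply (2.3) to powers of $F$, and use the equivalence of moments of Gaussian quadratic forms. Together with (2.4), this gives for all $r<\infty$
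$$\|\theta K_v(\xi_0,\xi_0)\|_{L^r(\mathbb P_0)}\le C_r|v|_{3/2},\qquad\|\sqrt\theta\,\xi_0(u)\|_{L^r(\mathbb P_0)}\le C_r|u|_{1/2}.\tag{2.5}$$

**Step 2: change of variables**, as in [Sh]. Let $\tau$ be an increasing $C^4$ diffeomorphism of $\mathbb T$ that pushes $dx$ to $\mu$. The kernel $\kappa(s,t)=g(\tau(s)-\tau(t))-g(s-t)$ satisfies $\|\kappa\|_{C^3}\le C$. In the coordinates $x_i=\tau(s_i)$ we have $\xi=\tau_*\xi_0$. By (1.1), the law of $(s_i)$ is $\mathcal D\,\mathbb P_0$, where
$$\mathcal D=e^Q/\mathbb E_0e^Q,\qquad Q=-\tfrac\theta2\kappa(\xi_0,\xi_0)+\tfrac\theta2\int\kappa(s,s)\,\xi_0(ds).$$
We claim that
$$\|\mathcal D\|_{L^{1+c}(\mathbb P_0)}\le C.\tag{2.6}$$

By Cauchy–Schwarz, $\sum_{k,l}|kl|^{1/2}|\hat\kappa_{kl}|\le C$. By the double-integral formula for $|\cdot|_{1/2}$, composition with $\tau^{\pm1}$ is bounded for this seminorm. By duality, for every smooth $m$ of mean zero,
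$$|m|_{-1/2}^2+\kappa(m,m)=|\tau_*m|_{-1/2}^2\ge c_0|m|_{-1/2}^2,$$
where $c_0\in(0,1)$ depends only on $\Lambda$.

Let $\kappa_n$ be the truncation of $\kappa$ to $|k|,|l|\le n$. These two facts let us write $-\kappa_n(\xi_0,\xi_0)=\sum_j\lambda_j\xi_0(u_j)^2$, with $u_j$ orthonormal for $|\cdot|_{1/2}$, $\sum|\lambda_j|\le C$ and $\lambda_j\le1-c_0$. Linearize the squares with auxiliary Gaussian variables and apply (2.4). For $r=1+c_0$ this gives
$$\mathbb E_0e^{-r\theta\kappa_n(\xi_0,\xi_0)/2}\le\prod_j(1-r\lambda_j^+)^{-1/2}\le C.$$
Since $\kappa_n\to\kappa$ uniformly, the same holds for $\kappa$. The linear term of $Q$ has bounded exponential moments of each order, by (2.4). Finally $\mathbb E_0e^Q\ge e^{\mathbb E_0Q}\ge c$, because $\theta\,\mathbb E_0|p_kp_l|\le|kl|^{1/2}$. Hölder's inequality now proves (2.6).

**Step 3: conclusion.** Let $\|u\|_2=1$. By Lemma 2.1 and rotation invariance, $\mathbb E_0\xi_0(u\circ\tau)^2\le CN$. By Chebyshev's inequality and (2.6), $\mathbb P(|\xi(u)|\le C\sqrt N)\ge1/2$. Also $\operatorname{Var}\xi(u)\le CN$ by Lemmas 2.1 and 2.2. Hence $|\mathbb E\xi(u)|\le C\sqrt N$. This proves (a), and (b) for $\beta\le1$. For $\beta\ge1$, (b) follows from (2.5), (2.6) and Hölder's inequality.

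For (c), let $\tilde v=(v\circ\tau)/\tau'$, so that $\|\tilde v\|_{H^{3/2}}\le C\|v\|_{H^{3/2}}$. By the chain rule,
$$K_v(\tau(s),\tau(t))=K_{\tilde v}(s,t)+\tilde v(s)\partial_s\kappa+\tilde v(t)\partial_t\kappa .$$
The first term is covered by (2.5), and the other two contribute equally. Write $\kappa=\sum_l a_l(s)e^{ilt}$. By (2.5), and because $H^1$ functions are multipliers of $H^{1/2}$,
$$\|\theta(\tilde v\,\partial_s\kappa)(\xi_0,\xi_0)\|_{L^r(\mathbb P_0)}\le C_r\sum_l|l|^{1/2}|\tilde va_l'|_{1/2}\le C_r\|\tilde v\|_{H^1}\|\kappa\|_{H^3}.$$
Apply (2.6) once more. ∎

Under either hypothesis, Lemmas 2.1–2.5 bound both the variance and the mean of $\xi^{\mathbf z}(u)$. They give
$$\mathbb E^{\mathbf z}\,\xi^{\mathbf z}(u)^2\le CN\|u\|_2^2\qquad(k\le2).\tag{2.7}$$

## 3. A jump operator

For a function $b(x,y)$, write
$$\langle b\rangle=\iint b\,\chi(x-y)\,dx\,dy,\qquad[b]_p=\langle|b|^p\rangle^{1/p},\qquad\tilde b(x,y)=\frac{b(x,y)\chi(x-y)}{\mu(x)} .$$
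In this section $|x-y|\le\pi/M$ always. Let $G_{xy}(z)=g(y-z)-g(x-z)$. Comparing Fourier coefficients shows that $G_{xy}=\pm2\pi\mathsf H\mathbf 1_{[x,y]}$, where $\mathsf H$ is the Hilbert transform and $[x,y]$ is the short arc. We have
$$\|G_{xy}\|_2^2+\|G_{xy}\|_4^4\le C/M,\qquad\mathbf 1_{[x,y]}\le M^{-1}\chi(\cdot-x).\tag{3.1}$$

We take jump rates from the function $B(s)=s/(e^s-1)$ of the Scharfetter–Gummel scheme [SG]. It satisfies $B(0)=1$ and $B'(0)=-1/2$, and $B'$, $B''$ are bounded. Define
$$\Delta_i(y)=h_i(y)-h_i(x_i)=\theta(\xi-\delta_{x_i})(G_{x_iy}),\qquad A[b]=\sum_i\int\tilde b(x_i,y)B(\Delta_i(y))\,dy .$$
The expression
$$e^{-h(x)}B(h(y)-h(x))=\frac{h(y)-h(x)}{e^{h(y)}-e^{h(x)}}$$
is symmetric in $x$ and $y$. With (2.1), this gives reversibility:

**(R)** The measure $\mu(x_i)^{-1}\chi(x_i-y)B(\Delta_i(y))\,dy\,d\mathbb P$ is invariant under exchanging $x_i$ and $y$.

The main estimate says that $A[b]$ is close to a linear statistic. Put
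$$\Phi_z(x)=\int\tilde b(x,y)G_{xy}(z)\,dy,\qquad\psi_b(z)=\int\tilde b(z,y)\,dy-\frac\beta2\int\Phi_z\,\mu .$$

**Proposition 3.1.** If $[b]_2<\infty$, then
$$\operatorname{Var}\big(A[b]-\xi(\psi_b)\big)\le CM[b]_2^2,\tag{3.2}$$
$$\|A[b]-N\langle b\rangle\|\le C\sqrt N\,[b]_2+C\sqrt{NM}\,[b]_1.\tag{3.3}$$

*Proof.* Normalize $[b]_2=1$. Given $x_i=x$, (2.7) and (3.1) yield
$$\mathbb E^x\Delta_i(y)^2\le C\theta^2N/M\le C\varepsilon.\tag{3.4}$$
In particular $A[b]\in L^2(\mathbb P)$. By (3.1) and the $L^2$ bound for $\mathsf H$, the function $z\mapsto\int\Phi_z\mu$ has $L^2$ norm at most $C/M$. So $\|\psi_b\|_2\le C$, and (3.2) implies $\operatorname{Var}A[b]\le CN$. Moreover,
$$\mathbb EA[b]=N\Big\langle b\,\frac{\rho(x)}{\mu(x)}\,\mathbb E^xB(\Delta_i(y))\Big\rangle=N\langle b\rangle+O\big(N\sqrt\varepsilon\,[b]_1+N\|\rho-\mu\|_2\big).$$
Thus (3.3) follows from (3.2).

To prove (3.2), apply Lemma 2.1 to $F=A[b]-\sum_i\psi_b(x_i)$. Define $F_k$ by omitting the terms $i=k$ and replacing each remaining $\Delta_i(y)$ by $\Delta_i(y)-\theta G_{x_iy}(x_k)$. Then $F_k$ does not depend on $x_k$. Put
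$$\eta_i(y)=B'(\Delta_i(y))+\tfrac12,\qquad\text{so that}\qquad|\eta_i|\le C\min(1,|\Delta_i|).$$
Taylor's formula gives $F-F_k=D^1_k+D^2_k+D^3_k+D^4_k$, where
$$D_k^1=\int\tilde b(x_k,y)\big(B(\Delta_k(y))-1\big)dy,\qquad D^2_k=-\tfrac\theta2(\xi-\delta_{x_k})(\Phi_{x_k}),$$
$$|D_k^3|\le C\theta^2\sum_{i\ne k}\Psi_{x_k}(x_i),\qquad\Psi_z(x)=\int|\tilde b(x,y)|G_{xy}(z)^2dy,$$
$$D_k^4=\theta\sum_{i\ne k}\int\tilde b(x_i,y)\,\eta_i(y)\,G_{x_iy}(x_k)\,dy .$$
We show that $\sum_k\mathbb E(D_k^j)^2\le CM$ for each $j$. We use throughout that joint densities of up to four particles are bounded, by Lemma 2.2.

**The first three terms.** For $D^1$, (3.4) gives the bound $CN\varepsilon=CM$. For $D^2$, (2.7) and (3.1) give
$$CN^2\theta^2\int\|\Phi_z\|_2^2\,dz\le C\beta^2/M\le CM.$$
For $D^3$, rotation invariance shows that $\langle G_{xy}(z)^2\rangle$ does not depend on $z$, so it is at most $C/M$. Cauchy–Schwarz and (3.1) then give $\int\|\Psi_z\|_2^2dz\le C/M$ and $\int\|\Psi_z\|_1^2dz\le C/M^2$. The contribution is at most $CN\theta^4(N/M+N^2/M^2)\le CM$.

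**The local part of $D^4$.** Split $G_{xy}=\chi*G_{xy}+G^\circ_{xy}$. We have
$$\|G^\circ_{xy}\|_1+\|G^\circ_{xy}\|_2^2\le C/M.\tag{3.5}$$
The $L^2$ bound follows from (3.1). For the $L^1$ bound, use Cauchy–Schwarz where $|z-x|\le4\pi/M$. Elsewhere $|G^\circ_{xy}(z)|\le CM^{-2}|z-x|^{-2}$, since $\chi$ is even and $|g''(z)|\le C|z|^{-2}$.

The function $\Gamma_z(x)=\int\chi(x-y)|G^\circ_{xy}(z)|\,dy$ depends only on $x-z$, and also obeys (3.5). Let $Y_k=\theta\sum_{j\ne k}\Gamma_{x_k}(x_j)$. By Cauchy–Schwarz, the square of the $G^\circ$ part of $D^4_k$ is at most
$$C\theta\sum_{i\ne k}\int b(x_i,y)^2\chi(x_i-y)\,|G^\circ_{x_iy}(x_k)|\;\eta_i(y)^2\,Y_k\,dy .$$
Given $x_i=x$ and $x_k=z$, we have
$$Y_k\le C+\theta\Gamma_z(x)+\theta|\xi^{x,z}(\Gamma_z)|,\qquad\Delta_i(y)=\theta\xi^{x,z}(G_{xy})+\theta G_{xy}(z).$$
Since $\eta_i$ is bounded, $\eta_i^2|t|\le C(\eta_i^2+t^2)$ for real $t$. Using also $\min(1,t^2)\le|t|$ and (2.7), we find
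$$\mathbb E^{x,z}[\eta_i(y)^2Y_k]\le C\big(\varepsilon+\theta|G_{xy}(z)|+\theta\Gamma_z(x)\big).$$
The integral of this against $|G^\circ_{xy}(z)|\,dz$ is at most $C\varepsilon/M$. The total contribution is at most $CN^2\theta\varepsilon/M=C\beta$.

**The smooth part of $D^4$.** We have $\|\chi*G_{xy}\|_\infty\le\|\chi\|_2\|G_{xy}\|_2\le C$. So we may add the term $i=k$ at a total cost of $CN\theta^2\le CM$. The smooth part then becomes $\theta\,(\chi*\mathsf H\zeta)(x_k)$. Here the random function $\zeta$ is the same for all $k$, and by (3.1)
$$|\zeta|\le\frac CM\sum_ib_i\,\chi(\cdot-x_i),\qquad b_i=\int|b(x_i,y)\eta_i(y)|\chi(x_i-y)\,dy .$$
Let $w=N^{-1}\sum_i\chi(\cdot-x_i)$, and let $w^*$ be the Hardy–Littlewood maximal function of $w^2$. We use the weighted inequality of Córdoba and Fefferman [CF], which holds with an absolute constant:
$$\int(\mathsf H\zeta)^2w\le C\int\zeta^2\sqrt{w^*}.$$
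(On the circle it follows from the Hunt–Muckenhoupt–Wheeden theorem, since $\sqrt{w^*}\ge w$ is an $A_1$ weight with an absolute constant.) By Cauchy–Schwarz, $\zeta^2\le CNM^{-2}w\sum_ib_i^2\chi(\cdot-x_i)$. Therefore
$$\theta^2\sum_k(\chi*\mathsf H\zeta)(x_k)^2\le N\theta^2\int(\mathsf H\zeta)^2w\le C\sum_ib_i^2\,(\chi*w^*)(x_i).$$
The right side has expectation at most $CN\varepsilon=CM$ once we prove that, given $x_i=x$,
$$\mathbb E^x[\eta_i(y)^2w^*(z)]\le C\varepsilon\qquad\text{for all }z.\tag{3.6}$$

We have $w\le2+w_0$, where $w_0$ is the contribution of the free particles. Lemma 2.2 gives $\mathbb E^xw_0^3\le C$ pointwise. For $0\le m\le\lceil\log_2M\rceil$, let $I_m$ be the arc centered at $z$ with measure $\min(1,2^m/M)$. Let $U_m$ be the average of $w_0^2$ over $I_m$. Since $\chi\le2\chi*\chi$, we have $w_0^2\le4\chi*w_0^2$, which controls averages over shorter arcs. Hence $w^*(z)\le C+C\max_mU_m$.

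Deleting the free particle $x_j$ changes $U_m$ by at most $\frac2{N|I_m|}\int_{I_m}\chi(\cdot-x_j)w_0$. Lemma 2.1 and Cauchy–Schwarz give
$$\operatorname{Var}^xU_m\le\frac4{N|I_m|^2}\,\mathbb E^x\int_{I_m}w_0^3\le C\varepsilon2^{-m}.$$
Also $\mathbb E^xU_m\le C$. So $w^*(z)\le C+C\Xi$, where $\Xi=\max_m|U_m-\mathbb E^xU_m|$ satisfies $\mathbb E^x\Xi^2\le C\varepsilon$. Then $\eta_i^2w^*(z)\le C(\Delta_i^2+\Xi^2)$, and (3.6) follows from (3.4). ∎

## 4. Removing high frequencies

We use a standard interpolation bound. Let $t\mapsto X_t$ be a path of real random variables that is continuous in $L^2$ on $[0,t_1]$ and $C^1$ in the interior. The laws of $X_t$ solve the continuity equation with velocity $\mathbb E[\dot X_t\mid X_t]$. By [AGS, Theorem 8.3.1],
$$W_2(X_0,X_{t_1})\le\int_0^{t_1}\big\|\mathbb E[\dot X_t\mid X_t]\big\|\,dt.\tag{4.1}$$
From now on $Z$ is a standard Gaussian independent of the particles. Write $\nabla u(x,y)=u(x)-u(y)$, so that $\omega_p(u)=[\nabla u]_p$.

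**Proposition 4.1.** Let $\psi=\psi^\sharp+\psi^\flat$, with $\sigma(\psi^\sharp,\psi^\flat)\ge0$ and $s^2:=\sigma(\psi^\sharp,\psi)>0$. Let $a(x,y)$ be antisymmetric, with
$$\int a(x,y)\chi(x-y)\,dy=\mu(x)\,T\psi^\sharp(x).\tag{4.2}$$
Suppose that $d=|a|+|\nabla\psi|+|\nabla\psi^\flat|$ satisfies $[d]_2\le C_0s$. Then, with $C$ depending also on $C_0$,
$$\mathcal W(\psi)\le\mathcal W(\psi^\flat)+C\big(\sqrt M\,s+[d]_4^2/s\big).$$

*Proof.* Let $f=T\psi^\sharp$. By antisymmetry, $\langle a\,G_{xy}(z)\rangle=-2g*(f\mu)(z)$. So (1.3) gives $\psi_a=\psi^\sharp+\text{const}$. By (R), $\mathbb EA[a]=0$. Hence (3.2) yields
$$\|A[a]-S(\psi^\sharp)\|\le C\sqrt M\,s.\tag{4.3}$$
For $0\le t\le1$ put
$$\psi_t=\psi-t\psi^\sharp,\qquad r_t^2=N\big(\sigma(\psi)^2-\sigma(\psi_t)^2\big),\qquad X_t=S(\psi_t)+r_tZ .$$
Since $\sigma(\psi^\sharp)\le s$, we have $r_t^2\ge Nts^2$. Let $\lambda=\nabla\psi_t/r_t$. Then
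$$|\lambda|\le\frac{d}{s\sqrt{Nt}},\qquad\dot r_t=\frac{N\sigma(\psi_t,\psi^\sharp)}{r_t}=\frac N2\langle a\lambda\rangle.\tag{4.4}$$

Consider the involution that exchanges $x_i$ with $y$ and replaces $Z$ by $Z+\lambda(x_i,y)$. It fixes $X_t$ and changes the sign of $a(x_i,y)$. Put $q=\tanh(\lambda Z/2+\lambda^2/4)$. If $\mathsf n$ is the standard Gaussian density, then
$$\mathsf n(Z)(1-q)=\frac{2\,\mathsf n(Z)\,\mathsf n(Z+\lambda)}{\mathsf n(Z)+\mathsf n(Z+\lambda)},$$
which is invariant under the involution. Together with (R), this gives the exact identity
$$\mathbb E\big[A[a(1-q)]\,\big|\,X_t\big]=0 .$$
So $\mathbb E[\dot X_t\mid X_t]$ is the conditional expectation of $\dot X_t+A[a(1-q)]$. By (4.4), this variable equals
$$\big(A[a]-S(\psi^\sharp)\big)-\big(A[aq]-N\langle aq\rangle\big)-N\big\langle a\,(q-\lambda Z/2)\big\rangle .$$

The first term is bounded by (4.3).

For the second, use $|q|\le(1+|Z|)|\lambda|$ and apply (3.3) conditionally on $Z$. Its norm is at most $Ct^{-1/2}([d]_4^2/s+\sqrt M\,s)$.

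In the third, $a$ and $\lambda$ are antisymmetric, so $q$ may be replaced by its odd part in $\lambda$. That odd part differs from $\lambda Z/2$ by at most $C(1+|Z|)^3\min(|\lambda|,|\lambda|^3)$. For $u\ge0$ we have $\int_0^\infty\min(ut^{-1/2},u^3t^{-3/2})\,dt=4u^2$. By (4.4), the time integral of the norm of the third term is therefore at most
$$C\langle d^3\rangle/s^2\le C[d]_4^2[d]_2/s^2\le C[d]_4^2/s.$$

By (4.1), $W_2(S(\psi),X_1)\le C(\sqrt Ms+[d]_4^2/s)$. Finally, $X_1=S(\psi^\flat)+r_1Z$ is within $\mathcal W(\psi^\flat)$ of $\mathcal N(0,N\sigma(\psi)^2)$. ∎

## 5. Removing low frequencies

Assume (H2) in this section. Equip $L^2$ modulo constants with the inner product $\sigma$. Let $L$ be the self-adjoint operator of the closed form $|u|_1^2$. It has a bounded inverse by (1.5). By (1.3), its domain is $H^2$, and
$$\mu\,TLu=-u'',\qquad Lu=-u''/\mu+\beta|\partial|u,\qquad\sigma(L^{1/2}u)=|u|_1 .$$
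The domains of $L^{3/2}$ and $L^2$ are $H^3$ and $H^4$. For $u\in H^4$,
$$\sigma(Lu)^2=\int(Lu)'u'=\int\frac{(u'')^2}\mu+\beta|u|_{3/2}^2,$$
$$\int(Lu)''u''=\int\Big(\frac{u''}{\mu}\Big)'u'''+\beta|u|_{5/2}^2\ge c|u|_3^2-C|u|_2^2+\beta|u|_{5/2}^2 .$$
The first line gives $|u|_2^2\le C|Lu|_1|u|_1$. The second then gives $M|u|_{5/2}^2\le C|Lu|_{3/2}|u|_{5/2}$. Thus
$$|u|_{3/2}\le CM^{-1/2}\sigma(Lu),\qquad|u|_{5/2}\le CM^{-1}|Lu|_{3/2}\le CM^{-3/2}\sigma(L^2u),\tag{5.1}$$
where the first inequality extends to $H^2$ by density.

Let $v=u'/\mu$. Integration by parts using (2.1) gives, for $F\in C^1(\mathbb T^N)$,
$$\mathbb E\sum_iv(x_i)\partial_iF=\mathbb E[UF],\qquad U=\sum_i\big(-u''/\mu+vh_i'\big)(x_i).\tag{5.2}$$
This is legitimate because the density is absolutely continuous in each variable. Now symmetrize the double sum in $U$. Using $K_v(x,x)=-2v'(x)$ and $\int K_v(\cdot,y)\mu(y)\,dy=v\,(g*\mu)'+|\partial|u$, we get
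$$U=\xi(Lu)+R+\beta\int v'\mu,\qquad R=\tfrac\theta2K_v(\xi,\xi)+\theta\xi(v').\tag{5.3}$$
By Lemma 2.5, $\|R\|\le C|u|_{5/2}$.

Taking $F=1$ shows that $\mathbb EU=0$. With $u=L^{-1}\psi$, (5.1) and (5.3) give
$$|\mathbb E\xi(\psi)|\le CM|u|_{5/2}\le C|\psi|_{3/2},\tag{5.4}$$
first for $\psi\in H^2$ and then by density.

**Proposition 5.1.** For $\psi\in H^3$ we have $\mathcal W(\psi)\le CM^{-3/2}\sqrt{|\psi|_1\,|L\psi|_1}$.

*Proof.* We may assume that $\psi$ is nonconstant. Let $u_t=e^{-tL}\psi$ and $X_t=S(u_t)+r_tZ$, where
$$r_t^2=N\big(\sigma(\psi)^2-\sigma(u_t)^2\big)=2N\int_0^t|u_{t'}|_1^2\,dt'\ge2Nt\,|u_t|_1^2 .$$
Then $X_0=S(\psi)$, and $X_t\to\sqrt N\sigma(\psi)Z$ in $L^2$ as $t\to\infty$.

Fix $t>0$ and write $u=u_t$. By (5.3),
$$\dot X_t=-U+R-\mathbb ER+N|u|_1^2\,Z/r_t .$$
Apply (5.2) to functions of $X_t$, and integrate by parts in $Z$. This gives
$$\mathbb E[U\mid X_t]=\mathbb E\big[\big(N|u|_1^2+\xi(u'^2/\mu)\big)Z/r_t\;\big|\;X_t\big].$$
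Hence $\|\mathbb E[\dot X_t\mid X_t]\|\le\|R\|+\|\xi(u'^2/\mu)\|/r_t$. Interpolation between $L^2$ and $H^1$ gives
$$|u'^2/\mu|_{1/2}\le C\|u'\|_\infty\sqrt{|u|_1|u|_2}\le C|u|_1|u|_2.$$
By Lemma 2.5(b), the inequality $|u|_2^2\le|u|_{3/2}|u|_{5/2}$ and (5.1),
$$\|\mathbb E[\dot X_t\mid X_t]\|\le C|u|_{5/2}+\frac{C|u|_2}{\sqrt{Mt}}\le CM^{-3/2}\Big(\sigma(L^2u_t)+\sqrt{\sigma(Lu_t)\,\sigma(L^2u_t)/t}\Big).$$
Let $\alpha_1=|\psi|_1=\sigma(L^{1/2}\psi)$ and $\alpha_3=|L\psi|_1=\sigma(L^{3/2}\psi)$. The spectral theorem gives
$$\sigma(Lu_t)\le\min(\sqrt{\alpha_1\alpha_3},\,\alpha_1t^{-1/2}),\qquad\sigma(L^2u_t)\le\min(\alpha_3t^{-1/2},\,\alpha_1t^{-3/2}).$$
Integrate over $t$, splitting at $t=\alpha_1/\alpha_3$, and apply (4.1). ∎

## 6. Proof of Theorem 1

The bounds on the mean are Lemma 2.4 and (5.4). The bound $\mathcal W(\psi)\le C|\psi|_3/M$ follows from Proposition 5.1, since $|L\psi|_1\le CM|\psi|_3$. It remains to prove (1.4).

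Let $m_k=\min(1,k^2/M^2)$. Since $\hat\chi_k=\sin(\pi k/M)/(\pi k/M)$, we have $1-\hat\chi_k\asymp m_k$ and $k^2\hat\chi_k^2\le M^2m_k$. Consequently
$$\omega_2(u)^2\asymp\sum_km_k|\hat u_k|^2,\qquad|\chi*u|_1\le CM\omega_2(u).\tag{6.1}$$
For $u\in H^1$, (6.1) and Cauchy–Schwarz give
$$\omega_2(u)\le CM^{-1}|u|_1,\qquad\omega_\infty(u)\le CM^{-1/2}|u|_1,\qquad\omega_4(u)\le CM^{-3/4}|u|_1.\tag{6.2}$$
Here $\omega_\infty(u)$ is the essential supremum of $|\nabla u|$ on $|x-y|\le\pi/M$, and we used $\omega_4^2\le\omega_2\omega_\infty$.

**The decomposition.** We construct $\psi=\psi^\sharp+\psi^\flat$ with $\sigma(\psi^\sharp,\psi^\flat)\ge0$, such that $s^2=\sigma(\psi^\sharp,\psi)$ and $f=T\psi^\sharp$ satisfy
$$s\asymp\omega_2(\psi),\qquad\sum_{k\ne0}\frac{|\widehat{f\mu}_k|^2}{m_k}\le Cs^2,\qquad|\psi^\flat|_1\le CMs,\qquad\mathcal W(\psi^\flat)\le C\sqrt M\,s.\tag{6.3}$$
Note that (1.2) gives $\|f\|_2\le C\sigma(\psi^\sharp)\le Cs$.

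Under (H1), take $\psi^\flat=0$. Then (6.3) follows from (1.5) and (6.1), since $M\le C$.

Under (H2), take $\psi^\flat=e^{-L/M^2}\psi$. The spectral theorem gives $\sigma(\psi^\sharp,\psi^\flat)\ge0$. Since $1-e^{-x}\asymp x/(1+x)$, it also gives
$$s^2\asymp\min_u\big\{\sigma(\psi-u)^2+M^{-2}|u|_1^2\big\}\asymp\sum_km_k|\hat\psi_k|^2,$$
where the second step is (1.5). The functions $xe^{-2x}$, $x^3e^{-2x}$ and $(1-e^{-x})^2/x$ are all at most $C(1-e^{-x})$ for $x>0$. Therefore
$$|\psi^\flat|_1\le CMs,\qquad|L\psi^\flat|_1\le CM^3s,\qquad|L^{-1}\psi^\sharp|_1\le Cs/M .$$
Proposition 5.1 now gives the last bound in (6.3). Since $f\mu=-(L^{-1}\psi^\sharp)''$, the sum in (6.3) is at most $\|f\mu\|_2^2+M^2|L^{-1}\psi^\sharp|_1^2\le Cs^2$.

**The function $a$.** Let $\varphi$ be the mean-zero solution of $\varphi-\chi*\varphi=f\mu$, and put $a=\nabla\varphi$. Then (4.2) holds. By (6.1)–(6.3), $\omega_2(\varphi)\le Cs$ and $[d]_2\le Cs$.

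By (1.3), $\psi-f=\psi^\flat+\beta g*(f\mu)+\text{const}$, so $|\psi-f|_1\le CMs$. Jensen's and Young's inequalities, with (6.2), give
$$\|f\|_4\le\|f-\chi*f\|_4+\|\chi*f\|_4\le\omega_4(f)+M^{1/4}\|f\|_2\le\omega_4(\psi)+CM^{1/4}s .$$
By (6.1)–(6.3), $\omega_4(\chi*\varphi)+\omega_4(\psi^\flat)\le CM^{1/4}s$. Since $\varphi=f\mu+\chi*\varphi$, we conclude that
$$[d]_4\le C\big(\omega_4(\psi)+M^{1/4}s\big).$$
Proposition 4.1 and (6.3) yield $\mathcal W(\psi)\le C(\sqrt M\,s+\omega_4(\psi)^2/s)$, which is (1.4). ∎

## 7. Proofs of the corollaries

### Corollary 2

Hypothesis (H1) holds, so part 1 follows from (1.4) and the bound on the mean.

For part 2, let $\psi_N=\psi\mathbf 1_{|\psi|\le\sqrt N}$. For large $N$, $\omega_2(\psi_N)$ is bounded below. Theorem 1, (2.7) and (1.5) give
$$d_N\le C\|\psi-\psi_N\|_2+C_\psi N^{-1/2}\big(1+\|\psi_N\|_4^2\big).$$
Both terms are $o(N^{-(p-2)/4})$ by dominated convergence.

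For part 3, let $\mu_t$ be the equilibrium density of $V-t\psi$. It is the only solution of the corresponding equation (1.1), as one sees by testing the difference of two equations against the difference of the solutions. The linearization of (1.1) and of the mass constraint is
$$(f,a)\mapsto\Big(f+\beta g*(f\mu)-a,\ \int f\mu\Big).$$
This is an injective compact perturbation of the identity on $L^\infty\times\mathbb R$, so it is invertible. By the implicit function theorem, $t\mapsto\log\mu_t\in L^\infty$ is smooth near $0$.

Let $m(t)=\int\psi\mu_t$. Differentiating (1.1) gives $\partial_t\log\mu_t=T_t\psi$ and $m'(t)=\sigma_t(\psi)^2$, where the subscript refers to $\mu_t$. Differentiating the minimum (1.2) gives $m''(0)=\int(T\psi)^3\mu\ne0$.

Lemma 2.4, applied to $V-t\psi$, gives uniformly for small $t$
$$\frac d{dt}\log\mathbb Ee^{t\xi(\psi)}=N\big(m(t)-m(0)\big)+O(1).$$
Put $X=N^{-1/2}\xi(\psi)$. For each fixed $y>0$ it follows that
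$$\log\mathbb Ee^{yX}=\frac{y^2\sigma(\psi)^2}2+\frac{y^3m''(0)/6+O(y)}{\sqrt N}+O_y(1/N),$$
where the constant in $O(y)$ does not depend on $y$ or $N$.

Fix $y$ so large that the cubic term dominates $O(y)$, and let $Y\sim\mathcal N(0,\sigma(\psi)^2)$. For large $N$, an optimal coupling gives
$$cN^{-1/2}\le|\mathbb Ee^{yX}-\mathbb Ee^{yY}|\le y\,d_N\big(\|e^{yX}\|+\|e^{yY}\|\big).$$
The last factor is bounded, by the same expansion at $2y$. ∎

### Corollary 3

We first check that (H2) holds with $\Lambda$ independent of $\beta$. Write (1.1) as
$$\ell+V_0+u=a,\qquad\ell=\log\mu,\quad u=\beta g*(\mu-\mu_\infty),\quad a\in\mathbb R .$$
Convolution with $g$ gains one derivative, so $\mu\in H^4$ by iteration. At a maximum of $u$ we have $\beta(\mu-\mu_\infty)=|\partial|u\ge0$, and at a minimum the reverse inequality holds. Hence $\|u-a\|_\infty\le\|V_0+\log\mu_\infty\|_\infty$, and so $\|\ell\|_\infty\le C$.

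For $j=1,\dots,4$, differentiate the equation $j$ times and integrate against $(\mu-\mu_\infty)^{(j)}$. Since $\hat g\ge0$,
$$\int(\ell+V_0)^{(j)}(\mu-\mu_\infty)^{(j)}\le0 .$$
Write $\mu^{(j)}=\mu(\ell^{(j)}+Q_j)$, where $Q_j$ is a polynomial in the lower derivatives of $\ell$. Then $\|\ell^{(j)}\|_2\le C(1+\|Q_j\|_2)$.

Now $Q_1=0$, which bounds $\|\ell'\|_2$. Next, $\|Q_2\|_2=\|\ell'^2\|_2\le C\|\ell''\|_2^{1/2}$, which bounds $\|\ell''\|_2$. For $j=3,4$, the preceding steps and Sobolev embedding bound $\|Q_j\|_2$. Thus $\|\ell\|_{C^3}\le C\|\ell\|_{H^4}\le C$.

The distance in Corollary 3 equals $\mathcal W(\psi)/\Sigma$. By (1.4),
$$\mathcal W(\psi)\le C\big(\sqrt M\,\omega_2(\psi)+\omega_\infty(\psi)\big).$$
By (1.5) and (6.1), $\Sigma\ge c\sqrt{N/M}\,|\psi|_0$ and $\Sigma\ge c\sqrt N\,\omega_2(\psi)$. The four bounds now follow, in order, from:

1. the estimates (6.2);
2. the bound $\mathcal W(\psi)\le C|\psi|_3/M$ of Theorem 1;
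3. $\omega_\infty(\psi)\le\mathrm{TV}(\psi)$ and $\omega_2(\psi)^2\le\omega_\infty(\psi)\,\omega_1(\psi)\le C\,\mathrm{TV}(\psi)^2/M$;
4. $\omega_\infty(\psi)\le2\|\psi\|_\infty$. ∎

## References

* [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
* [AHMP] J. Angst, R. Herry, D. Malicet, G. Poly, Sharp total variation rates of convergence for fluctuations of linear statistics of β-ensembles, 2024.
* [ALOV] N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, Log-concave polynomials II, STOC 2019.
* [BCDP] A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, J. Funct. Anal. 232 (2006).
* [Bo] T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, Probab. Theory Related Fields 178 (2020).
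* [CF] A. Córdoba, C. Fefferman, A weighted norm inequality for singular integrals, Studia Math. 57 (1976).
* [DGR] M. G. Delgadino, R. Gvalani, M. Rosenzweig, Sharp mean-field estimates for diffusive log/Riesz gases in the Hilbert–Schmidt regime, arXiv:2609.02743.
* [DLP] C. Dworaczek Guera, G. Lambert, L. Peilen, Mesoscopic transition for β-ensembles at intermediary temperature, arXiv:2609.25301.
* [DM] C. Dworaczek Guera, R. Memin, CLT for real β-ensembles at high temperature, arXiv:2301.05516.
* [FTW] R. Feng, G. Tian, D. Wei, The Berry–Esseen theorem for circular β-ensemble, arXiv:1905.09448.
* [Go] S. M. Gorbunov, Gessel-type expansion for the circular β-ensemble and central limit theorem for the sine-β process for β ≤ 2, arXiv:2510.15172.
* [HL] A. Hardy, G. Lambert, CLT for circular beta-ensembles at high temperature, arXiv:1909.01142.
* [JM] T. Jiang, S. Matsumoto, Moments of traces of circular beta-ensembles, arXiv:1102.4123.
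* [KKO] Y. Kondratiev, T. Kuna, N. Ohlerich, Spectral gap for Glauber type dynamics for a special class of potentials, Electron. J. Probab. 18 (2013).
* [LLW] G. Lambert, M. Ledoux, C. Webb, Quantitative normal approximation of linear statistics of β-ensembles, Ann. Probab. 47 (2019).
* [Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
* [MM] G. Mazzuca, R. Memin, CLT for β-ensembles at high temperature, and for integrable systems: a transfer operator approach, arXiv:2304.10323.
* [SG] D. L. Scharfetter, H. K. Gummel, Large-signal analysis of a silicon Read diode oscillator, IEEE Trans. Electron Devices 16 (1969).
* [Sh] M. Shcherbina, Change of variables as a method to study general β-models: bulk universality, J. Math. Phys. 55 (2014).
* [Th] E. Thoma, Overcrowding and separation estimates for the Coulomb gas, Comm. Pure Appl. Math. 77 (2024).
* [We] C. Webb, Linear statistics of the circular β-ensemble, Stein's method, and circular Dyson Brownian motion, Electron. J. Probab. 21 (2016).
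* [WZ] Z. Wang, X. Zhao, Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures, arXiv:2609.00867.
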